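\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathcal W}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sK}{\mathscr K}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sR}{\mathscr R}
\newcommand{\sT}{\mathscr T}
\newcommand{\bS}{\mathbf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}

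\title[Loewy structure of the regular representation]
{The Loewy structure of the regular representation of a quantum group at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Loewy structure of the quantum function algebra $O_q$ as a bimodule, for every simple Lie algebra and every complex root of unity $q$. The summand attached to the linkage class of $\lambda$ is rigid of Loewy length $2d+1$, where $d$ counts the positive roots $\beta$ with $q^{2(\lambda+\rho,\beta)}\neq 1$. Its layers are given by Kazhdan--Lusztig polynomials. The Loewy series induces the socle series on each factor $V_{-w_0\lambda}^*\otimes V_\lambda^*$ of Zhu's increasing filtration, and the radical series on each factor $V_\lambda\otimes V_{-w_0\lambda}$ of a decreasing filtration. We also identify $d$ with the order of the pole of a Peter--Weyl projector.
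\end{abstract}

\maketitle

\section{Introduction}

Fix a simple complex Lie algebra $\mathfrak g$ and a root of unity $q\in\C$ of arbitrary order. We write $U_q$ for Lusztig's quantum group with divided powers, $\sC$ for its category of finite dimensional modules of type $\mathbf 1$, and $O_q\subset U_q^*$ for the span of their matrix coefficients. Translations on the two sides make $O_q$ a $U_q\times U_q$-module. For a generic parameter this bimodule is semisimple and is described by the Peter--Weyl theorem. At a root of unity it is a direct sum of bimodules $\Lambda_\Omega$, one for each orbit $\Omega$ of the affine Weyl group on weights. This paper describes these summands.

For $\mathfrak{sl}_n$ and $q$ of odd order at least $n$, Zhu [Z, Theorem 3.3] constructed an increasing filtration of $\Lambda_\Omega$ with factors $V_{-w_0\lambda}^*\otimes V_\lambda^*$, where $V_\lambda$ is the Weyl module. This is the quantum form of the Donkin--Koppinen filtration (see [J2, II.4.20]), and its existence in general follows from Lusztig's refined Peter--Weyl theorem [L1, Chapter 29]. For $\mathfrak{sl}_2$ Zhu proved much more [Z, Theorem 4.6]: each nonsemisimple summand is indecomposable and rigid with three explicit layers, and it has a decreasing filtration with factors $V_\lambda\otimes V_\lambda$. See also [C].

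In higher rank the closest results concern one-sided modules. For $q$ of odd order (prime to $3$ in type $G_2$), the coradical filtration of $O_q$ is finite [AD], and Andersen and Kaneda [AK] proved that the indecomposable injective modules in regular blocks are rigid of Loewy length $2|R^+|+1$. Where the Kazhdan--Lusztig functor is an equivalence, the truncated blocks of $\sC$ are Koszul ([SVV], [PS]), which also gives rigidity of injective modules by [BGS, 2.4.1].

Our main result, Theorem \ref{main}, extends Zhu's description for $\mathfrak{sl}_2$ to all types, all roots of unity and all orbits, however singular. For $\lambda\in\Omega$ put
$$d=d(\lambda)=\#\{\beta\in R^+ : q^{2(\lambda+\rho,\beta)}\neq1\}.$$
We prove that $\Lambda_\Omega$ is rigid of Loewy length exactly $2d+1$ and is indecomposable unless $d=0$, and we compute all of its layers. The increasing filtration is strictly compatible with the Loewy series, which induces the socle series on each factor. There is also a decreasing filtration with factors $V_\lambda\otimes V_{-w_0\lambda}$, on which the Loewy series induces the radical series. The number $d$ turns out to be the order of the pole, at $q$, of the projector onto the $\lambda$-th Peter--Weyl component. Finally, the coradical filtration of $O_q$ has exactly $2d(0)+1$ layers.

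We use the Kazhdan--Lusztig equivalence only at sufficiently negative integral levels. Every other root of unity is reduced to this case by means of Gaitsgory's mixed quantum group [Ga], whose category $\mathcal O$ was studied at odd orders by Situ [Si] and Losev [Lo]. From [Lo] we take the idea of deforming over the affine Cartan subalgebra and applying Whittaker coinvariants. The recursion which then describes projective modules is that of Braden and MacPherson [BM], as used by Fiebig [F]. The comparison of different roots of unity through deformations goes back to [AJS].

Section 2 fixes notation and recalls the facts we need about $\sC$ and $O_q$. Section 3 carries out the reduction (Theorem \ref{change}). Section 4 proves the main theorem and computes the poles of the Peter--Weyl projectors (Proposition \ref{pole}). Section 5 evaluates the Loewy lengths for $\mathfrak{sl}_n$.

\section{The general setting}

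Let $R\supset R^+$ be the roots and positive roots, $N=|R^+|$, and let $\alpha_i,\omega_i$ $(1\le i\le r)$ be the simple roots and fundamental weights. Let $X\supset X^+$ be the weights and dominant weights, with the dominance order, and let $w_0$ be the longest element of the Weyl group $\W$. Short roots have $(\beta,\beta)=2$. For the quantized enveloping algebra $\mathbf U$ over $\Q(v)$ we follow [J1]. Thus $v_i=v^{(\alpha_i,\alpha_i)/2}$, the element $K_i$ acts on weight $\mu$ by $v^{(\mu,\alpha_i)}$, and the coproduct of $E_i$ is $E_i\otimes1+K_i\otimes E_i$. The antipode and counit are $S$ and $\varepsilon$. Lusztig's forms over $\sA=\Q[v,v^{-1}]$ are $U$ and $U^\pm$, and a subscript denotes base change. We set $\sT=\C[[\hbar]]$ and $\sK=\C((\hbar))$, with $v=qe^\hbar$.

Let $\ell$ be the order of $q^2$, let $\ell_\beta$ be the order of $q^{(\beta,\beta)}$, and write $\ell_i=\ell_{\alpha_i}$. The vectors $\bar\beta=\ell_\beta\beta$ form a root system $\bar R$, isomorphic to $R$ or to its dual, with fundamental weights $\ell_i\omega_i$. The affine Weyl group $\W_\ell=\W\ltimes\Z\bar R$ acts on $X$ by the dot action. Its reflections are those in the hyperplanes
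\begin{equation}\label{hyp}
\langle\lambda+\rho,\bar\beta^\vee\rangle=n,\qquad \beta\in R^+,\ n\in\Z.
\end{equation}
Exactly $N-d(\lambda)$ of these hyperplanes pass through $\lambda$, so $d$ is constant on each orbit $\Omega$. We put $\Omega^+=\Omega\cap X^+$.

For $\lambda\in X^+$ we have the Weyl module $V_\lambda$, the dual Weyl module $V_\lambda^\vee=V_{-w_0\lambda}^*$, the simple module $L_\lambda$ and the indecomposable tilting module $T_\lambda$. Contravariant duality exchanges $V_\lambda$ with $V_\lambda^\vee$ and fixes $L_\lambda$ and $T_\lambda$. By the linkage principle [A], $\sC$ is a direct sum of subcategories $\sC_\Omega$.

For a finite lower set $\pi\subset\Omega^+$, let $\sC(\pi)$ consist of the modules with composition factors $L_\lambda$, $\lambda\in\pi$. It is the module category of a quasi-hereditary quotient $\bS(\pi)$ of $U_q$, whose standard modules are the $V_\lambda$. This algebra is the reduction modulo $\hbar$ of the split quasi-hereditary algebra $\bS_\sT(\pi)$, the image of $U_\sT$ in $\bigoplus_{\lambda\in\pi}\End V_{\lambda,\sK}$. See [L1, Chapter 29] and [Do].

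For $M\in\sC$ let $\M(M)$ be the image of the bimodule map $M\otimes M^*\to O_q$ given by matrix coefficients. Then
$$O_q=\bigoplus_\Omega\Lambda_\Omega,\qquad \Lambda_\Omega=\sum_{M\in\sC_\Omega}\M(M)=\bigcup_{\pi\subset\Omega^+}\bS(\pi)^*.$$
By [L1, 29.5], $O_q$ is also the specialization of Lusztig's integral Hopf algebra $O$, which is the definition used in [Z].

\begin{lemma}\label{inj}
The injective hull $I_\lambda$ of $L_\lambda$ is finite dimensional and is also the projective cover of $L_\lambda$. For the first action of $U_q$ we have $\Lambda_\Omega\cong\bigoplus_{\lambda\in\Omega^+}I_\lambda^{\oplus\dim L_\lambda}$, and $\M(M)$ is the sum of the images of all homomorphisms $M\to O_q$. The same holds for the second action, with $I_\lambda^*$ and $M^*$.
\end{lemma}

\begin{proof}
The Steinberg module $\mathrm{St}$, of highest weight $\sum(\ell_i-1)\omega_i$, is simple and projective (see [APW], and [N] for arbitrary orders). The surjections $M\otimes\mathrm{St}^*\otimes\mathrm{St}\to M$ provide enough projectives, and in a rigid tensor category projectives are injective. An indecomposable projective is therefore tilting, hence contravariantly self-dual, so its head and socle agree. The comodule $O_q$ is injective with socle $\bigoplus L_\lambda\otimes L_\lambda^*$, which gives the decomposition. Finally, a homomorphism $\phi:M\to O_q$ sends $m$ to the matrix coefficient of $m$ and $\varepsilon\circ\phi$. The second action is treated in the same way.
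\end{proof}

For a sum $M$ of finite dimensional modules, $\soc M$ is the largest semisimple submodule and $\rad M$ is the smallest submodule with semisimple quotient. Iterating gives $\soc^kM$ and $\rad^kM$. We call $M$ \emph{rigid of Loewy length} $m$ if $\rad^kM=\soc^{m-k}M$ for $0\le k\le m$ and $\soc^{m-1}M\ne M$.

\section{Changing the root of unity}

This section shows that $\sC(\pi)$ depends only on the position of $\pi$ in the arrangement \eqref{hyp}. We first prove this for modules over the mixed quantum group, and then recognize the $U$-modules among them.

Let $\langle\,,\rangle:\mathbf U^-\times\mathbf U^+\to\Q(v)$ be the Hopf pairing of [J1, 6.12], and set
$$D=\{y\in\mathbf U^-:\langle y,U^+\rangle\subset\sA\}.$$
This is a subalgebra, and $D_{-\nu}$ is dual to $U^+_\nu$. The orthogonality formula for PBW bases [J1, Chapter 8] gives $D\subset U^-$. Define commuting operators $l_i,r_i$ by $\langle l_iy,u\rangle=\langle y,E_iu\rangle$ and $\langle r_iy,u\rangle=\langle y,uE_i\rangle$. Their divided powers preserve $D$. By [J1, 6.15, 6.17],
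$$E_iy=r_i(y)K_i^{-1}+yE_i-K_il_i(y).$$
On $\mathbf U^-\otimes\mathbf U^0\mathbf U^+$ these three terms define operators $Y_1,Y_2,Y_3$ with $Y_bY_a=v_i^2Y_aY_b$ for $a<b$. The quantum binomial theorem therefore shows that
$$H=D\otimes\sA[K_1^{\pm1},\dots,K_r^{\pm1}]\otimes U^+$$
is a subalgebra of $U$. It is the mixed quantum group.

Let $\sR=\C[[\hbar,x_1,\dots,x_r]]$, with fraction field $\sQ$, and put $x=\sum x_i\ell_i\omega_i$. For a commutative $\sR$-algebra $k$, an \emph{$H_k$-module} will mean an $X$-graded $k$-module with a graded action of $H$, in which $v=qe^\hbar$ and $K_i$ acts on weight $\mu$ by $v^{(\mu,\alpha_i)}e^{(x,\alpha_i)}$. To the reflection $s$ in \eqref{hyp} we attach the linear form
$$a_s=\langle x,\bar\beta^\vee\rangle+n\hbar\in\sR.$$
These forms depend only on $\bar R$, and no two are proportional.

Let $\Delta_k(\lambda)$ be the Verma module, identified with $D_k$, and let $\nabla_k(\lambda)$ be the coinduced module, characterized by
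$$\Hom(M,\nabla_k(\lambda))=\Hom_k\big((M/D_+M)_\lambda,k\big),$$
where $D_+$ is the augmentation ideal. We omit the subscript when $k=\sR$. Verma modules are free over $D_k$, so $\Ext^1(\Delta_k(\mu),\nabla_k(\lambda))=0$. Write $\kappa_\nu=v^{(\lambda,\nu)}e^{(x,\nu)}$ and $\kappa_i=\kappa_{\alpha_i}$. On $y\in D_{-\nu}\subset\Delta(\lambda)$ the element $E_i^n$ acts as $\prod_{j=1}^n(\kappa_i^{-1}r_i-\kappa_iv^{-(\nu,\alpha_i)}v_i^{2j}l_i)$. Expanding this product gives
\begin{equation}\label{action}
\langle E_i^{(n)}\cdot y,u\rangle=\kappa_i^{-n}\sum_{a+b=n}\big(-\kappa_i^2v^{-(\nu,\alpha_i)}v_i^{n+1}\big)^a\,\langle y,E_i^{(a)}uE_i^{(b)}\rangle .
\end{equation}

\begin{lemma}\label{codim1}
Let $\p\subset\sR$ be a prime of height at most one, and $k=\sR_\p$. Then $\Ext^1(\Delta_k(\mu),\Delta_k(\lambda))$ is $k/a_sk$ if $\p=(a_s)$ and $\mu=s\cdot\lambda<\lambda$, and is zero otherwise. The modules $\Delta_\sQ(\lambda)$ are simple.
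\end{lemma}

\begin{proof}
On weight $\lambda-\nu$, the canonical map $\Delta(\lambda)\to\nabla(\lambda)$ is the Shapovalov pairing of $D_{-\nu}$ with $U^+_\nu$. By [DK, 1.9] its determinant is
$$\prod_{\beta\in R^+}\prod_{m\ge1}\big(1-\kappa_\beta^2v^{2(\rho,\beta)-m(\beta,\beta)}\big)^{\operatorname{rk}U^+_{\nu-m\beta}},$$
up to a monomial in the $\kappa_i$ and a factor in $\Q(v)$. By \eqref{action}, $\kappa_\nu$ times the pairing is polynomial in the $\kappa_i^2$, and its constant term is the perfect pairing $\langle\,,\rangle$. So the factor in $\Q(v)$ is a unit of $\sA$. The term indexed by $(\beta,m)$ is a unit of $\sR$ unless $\langle\lambda+\rho,\beta^\vee\rangle-m=n\ell_\beta$ with $n\in\Z$. In that case it is a unit times $a_s$, and $s\cdot\lambda=\lambda-m\beta$.

Let $C$ be the cokernel of $\Delta_k(\lambda)\hookrightarrow\nabla_k(\lambda)$. If $C=0$, the Verma module over the residue field is simple, because every nonzero submodule of a coinduced module meets the top weight space. If $C\ne0$, then $\p=(a_s)$ with $s\cdot\lambda<\lambda$, and the weight spaces of $C$ have the same lengths as those of $\Delta_{k/\p k}(s\cdot\lambda)$. The latter module is simple and maps nontrivially to $C$, so it is isomorphic to $C$. In both cases the long exact sequence gives $\Ext^1(\Delta_k(\mu),\Delta_k(\lambda))=\Hom(\Delta_k(\mu),C)$, and the lemma follows.
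\end{proof}

For $\nu=\sum n_i\alpha_i$ and $y\in D_{-\nu}$ put
$$\psi(y)=\langle y,E_1^{(n_1)}\cdots E_r^{(n_r)}\rangle.$$
The coproduct of $E_i^{(n)}$ is $\sum_{a+b=n}v_i^{ab}E_i^{(a)}K_i^b\otimes E_i^{(b)}$. Hence there is an integral bilinear form $b$ on $\Z R$ with
\begin{equation}\label{mult}
\psi(yy')=v^{b(\nu,\nu')}\psi(y)\psi(y'),\qquad y\in D_{-\nu},\ y'\in D_{-\nu'}.
\end{equation}
This is Feigin's homomorphism for a Coxeter word. Call a weight vector \emph{singular} if all $E_i^{(n)}$ with $n>0$ kill it.

\begin{lemma}\label{key}
Let $k$ be the residue field of any prime of $\sR$. If $y\in\Delta_k(\lambda)$ is a nonzero singular vector, then $\psi(y)\ne0$.
\end{lemma}

\begin{proof}
On a given weight space of $\Delta(\lambda)$, consider the map of finite free $\sR$-modules whose components are $\psi$ and the $E_i^{(n)}$, $n>0$. If it is injective modulo the maximal ideal, it is split injective. So we may assume $k=\C$, $v=q$ and $x=0$.

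First, $D_q$ has no homogeneous zero divisors. Let $y',y''$ be nonzero and homogeneous, and not both scalars. Let $a$ and $b$ be maximal with $l_i^{(a)}y'\neq0$ and $l_i^{(b)}y''\ne0$, where $i$ is chosen so that $a+b>0$. Then $l_i^{(a+b)}(y'y'')$ is a power of $q$ times $l_i^{(a)}(y')\,l_i^{(b)}(y'')$, which is nonzero by induction on the height.

Next we use the quantum Frobenius homomorphism ([L1, 35.1.7, 35.5.2]; for small orders see [Mc], [Le], and the account in [N, Section 4]). It is a graded surjection of $U_q^+$ onto the positive part $\bar U^+$ of the quantum group of $\bar R$ at the parameters $q^{(\bar\alpha_i,\bar\alpha_i)/2}=\pm1$. It sends $E_i^{(n)}$ to $e_i^{(n/\ell_i)}$ if $\ell_i\mid n$, and to zero otherwise. Let $Z\subset D_q$ be the annihilator of its kernel. By \eqref{action}, $Z$ is $U_q^+$-stable in $\Delta_\C(\lambda)$. So is $D_qy$, since $y$ is singular.

Grade by height. The Hilbert series of $Z$ and of $D_q$ have poles of order $N$ at $1$. That of $D_q/D_qy$ has a pole of smaller order, since $y$ is not a zero divisor. Hence $Z\cap D_qy\neq0$. A nonzero homogeneous element $z$ of minimal height in this intersection is singular. By \eqref{mult} it suffices to prove $\psi(z)\ne0$.

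Regard $z$ as a linear form on $\bar U^+_\nu$. The bicharacter $\sigma(\mu,\mu')=q^{(\mu,\mu')}$ of $\Z\bar R$ takes values $\pm1$ and satisfies $\sigma(\mu,\mu)=1$. Take $n=\ell_i$ in \eqref{action}. Only the terms $a=0$ and $a=\ell_i$ survive. At $v=q$ we have $\kappa_i^{2\ell_i}=1$ and $v_i^{\ell_i(\ell_i+1)}=(-1)^{\ell_i+1}$, so
\begin{equation}\label{trace}
z(ue_i)=\sigma(\nu,\bar\alpha_i)\,z(e_iu).
\end{equation}
Choose a $\{\pm1\}$-valued bicharacter $\epsilon$ with $\epsilon(\mu,\mu')\epsilon(\mu',\mu)=\sigma(\mu,\mu')$, and twist the product of $\bar U^+$ by $\epsilon$. The Serre relations of $\bar U^+$ are iterated $\sigma$-commutators, and the twist turns $\sigma$-commutators into ordinary ones. The twisted algebra is thus the enveloping algebra $U(\bar{\mathfrak n})$ of the positive nilpotent subalgebra of type $\bar R$, and \eqref{trace} says that $z$ kills $[\bar{\mathfrak n},U(\bar{\mathfrak n})]$.

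So $z$ is a nonzero regular function on the unipotent group $\exp\bar{\mathfrak n}$ which is semi-invariant under conjugation by the Borel subgroup. The orbit of the regular unipotent element $\exp(e_1)\cdots\exp(e_r)$ under the Borel subgroup is dense [St]. Hence $z$ does not vanish at this element, and its value there is $\pm\psi(z)$.
\end{proof}

Let $\mathbb T$ be the $\sA$-algebra with basis $\mathbf t^\nu$ $(\nu\in\Z R)$, where $\mathbf t^\nu$ has weight $-\nu$ and $\mathbf t^\nu\mathbf t^{\nu'}=v^{b(\nu,\nu')}\mathbf t^{\nu+\nu'}$. By \eqref{mult}, $y\mapsto\psi(y)\mathbf t^\nu$ is a homomorphism $D\to\mathbb T$. Fix $\gamma\in X$, and for a module $M$ with weights $\le\gamma$ set
$$\V M=(\mathbb T\otimes_DM)_\gamma.$$
This functor commutes with base change, is exact on modules with a finite Verma flag, and sends $\Delta_k(\lambda)$ to $k$. If $M$ has a Verma flag over $\sR$ or $\sR_\p$, then $M_\sQ$ is semisimple by Lemma \ref{codim1}. So $\V M$ is a lattice in a $\sQ$-space graded by the highest weights of the summands. We write $\pr_\lambda$ for the projections. A morphism of such lattices is a graded $\sQ$-linear map carrying one lattice into the other.

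\begin{lemma}\label{ff}
On modules with a Verma flag, $\V$ is faithful over every residue field of $\sR$. Over $\sR$ and over $\sR_\p$ it is a fully faithful functor to lattices in graded $\sQ$-spaces.
\end{lemma}

\begin{proof}
Let $f:M\to M'$ be nonzero over a residue field. Take the first term $M_a$ of a flag of $M$ with $f(M_a)\ne0$, and the first term $M'_b$ of a flag of $M'$ containing $f(M_a)$. Then $f$ induces a nonzero map of Verma modules $M_a/M_{a-1}\to M'_b/M'_{b-1}$. By Lemma \ref{key}, $\V$ does not kill this map, so $\V f\ne0$.

A morphism of lattices comes from a unique map $M_\sQ\to M'_\sQ$. Write that map as $f/c$ with $f:M\to M'$ and $c$ in the ground ring. If a prime element $p$ divides $c$, then $\V f$ vanishes modulo $p$. By the first part $f$ vanishes over the residue field of $(p)$, so $p$ divides $f$. We may therefore cancel $c$ one prime at a time.
\end{proof}

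Let $\mathcal O$ be the category of all $H_\sR$-modules with weights $\le\gamma$. For $\mu\le\gamma$, the exact functor $M\mapsto M_\mu$ is represented by the module induced from $U^+_\sR/\sum_{\mu+\nu\not\le\gamma}U^+_{\sR,\nu}$, with generator of weight $\mu$. This module has a finite Verma flag, in which $\Delta(\mu)$ occurs once and the other highest weights exceed $\mu$. Since $\sR$ is complete local, it is a sum of indecomposable projectives with local endomorphism rings. Each summand is graded free over $D_\sR$, so it has a Verma flag. One summand is the projective cover $\sP(\mu)$ of $\Delta(\mu)$. Every summand maps onto a Verma module, so the $\sP(\mu)$ generate $\mathcal O$.

By Lemma \ref{codim1}, the decomposition of $\sP(\mu)_\sQ$ according to $\W_\ell$-orbits preserves $\sP(\mu)_\p$ for each $\p$ of height one. It therefore preserves their intersection $\sP(\mu)$. Thus all Verma factors of $\sP(\mu)$ have highest weights in $\W_\ell\cdot\mu$, and the $\sP(\mu)$ with $\mu\in\Omega$ generate a direct factor $\mathcal O_\Omega$ of $\mathcal O$.

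\begin{prop}\label{BMP}
For $\mu\le\gamma$ in $\Omega$, the lattice $\V\sP(\mu)$ is determined up to isomorphism by $\mu$, $\gamma$, the ordered $\W_\ell$-set $\Omega$ and the forms $a_s$.
\end{prop}

\begin{proof}
Put $\sP=\sP(\mu)$. Enumerate $\Omega\cap[\mu,\gamma]$ as $\lambda_1=\mu,\lambda_2,\dots$, compatibly with the order. Since $\Ext^1(\Delta(\lambda'),\Delta(\lambda))=0$ unless $\lambda'<\lambda$, there is a quotient $\sP_j$ of $\sP$ formed by its Verma factors of index at most $j$. The kernel has no nonzero map to $\Delta(\lambda_j)$, so
\begin{equation}\label{van}
\Ext^1(\sP_j,\Delta(\lambda_j))=0.
\end{equation}
The same holds over each $\sR_\p$. As $\sP$ has a unique maximal submodule, $\sP_j$ is indecomposable, and so is $\Gamma_j=\V\sP_j$ by Lemma \ref{ff}. We have $\Gamma_1=\sR$. For $j\ge2$ we reconstruct $\Gamma_j$ from $\Gamma_{j-1}$. Write $\lambda=\lambda_j$, and let $G$ and $J$ be the image and kernel of $\pr_\lambda$ on $\Gamma_j$. We regard $J$ as a submodule of $\Gamma_{j-1}$.

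The module $G=\pr_\lambda\V\sP$ is free. Indeed, $\Hom(\sP,\Delta(\lambda))$ is a direct summand of $\Delta(\lambda)_\mu$, so it is free and commutes with base change. By Lemma \ref{ff} its map to $(\V\sP)^*$ is injective modulo the maximal ideal. Hence the dual map $\V\sP\to\Hom(\sP,\Delta(\lambda))^*$ is surjective. Over $\sQ$ this dual map is $\pr_\lambda$.

The module $J$ is the intersection of a free lattice with a subspace, so $J=\bigcap J_\p$ over the primes of height one. By Lemma \ref{codim1} and row and column reduction of extension classes, $(\sP_j)_\p$ is a direct sum of Verma modules and of nonsplit extensions of one Verma module by another.

Suppose that $\p=(a_s)$ and $\lambda'=s\cdot\lambda<\lambda$. By \eqref{van} no summand is $\Delta_{\sR_\p}(\lambda')$. Let $E$ be a summand with factors $\lambda'$ and $\lambda$. Its extension class has annihilator $(a_s)$, so Lemma \ref{ff} shows that the kernel of $\pr_\lambda$ on $\V E$ is $a_s\pr_{\lambda'}\V E$. Consequently
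$$J_\p=\{m\in(\Gamma_{j-1})_\p:\ \pr_{\lambda'}m\in a_s\pr_{\lambda'}(\Gamma_{j-1})_\p\}.$$
For every other $\p$ the Verma factors of weight $\lambda$ split off, and $J_\p=(\Gamma_{j-1})_\p$. So $J$ is determined by $\Gamma_{j-1}$ and the given data.

Finally, $\Gamma_j\subset\Gamma_{j-1}\oplus G$ projects onto both summands, so it is the fibre product along a surjection $G\to\Gamma_{j-1}/J$. This surjection is a projective cover, for otherwise a nonzero summand of $G$ would split off from $\Gamma_j$. Uniqueness of projective covers now determines $\Gamma_j$.
\end{proof}

We return to $U$, and regard $\sT$ as $\sR/(x_1,\dots,x_r)$. Since $H$ and $U$ agree over $\sK$, an $H_\sT$-module $M$ which is free of finite rank is a lattice in the $U_\sK$-module $M_\sK$. Every $H$-linear map between $U$-stable lattices is $U$-linear.

\begin{lemma}\label{ext}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of $H_\sT$-modules, free of finite rank over $\sT$. If $M'$ and $M''$ are $U$-stable, so is $M$.
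\end{lemma}

\begin{proof}
Let $n\ge1$, and assume that $M$ is stable under $F_i^{(m)}$ for $m<n$. Then $F_i^{(n)}$ induces a map
$$\phi:M''\to(M+M'_\sK)/M=M'_\sK/M'$$
of weight $-n\alpha_i$. The commutation formula for divided powers shows that $\phi$ commutes with all $E_i^{(a)}$. Let $U$ act on $\Hom_\sT(M'',M'_\sK/M')$ by $u\phi=\sum u_{(2)}\phi S^{-1}(u_{(1)})$. Then $E_i^{(a)}\phi=0$ for $a>0$. This module has finitely many weights, so for large $a$
$$0=E_i^{(a)}F_i^{(a)}\phi=\begin{bmatrix}-2n\\a\end{bmatrix}_{v_i}\phi=\pm\begin{bmatrix}2n+a-1\\a\end{bmatrix}_{v_i}\phi.$$
When $\ell_i\mid a$, the last coefficient is nonzero at $v=q$ by [L1, 34.1.2], so it is a unit of $\sT$. Hence $\phi=0$, that is, $F_i^{(n)}M\subset M$.
\end{proof}

\begin{theorem}\label{change}
Let $(\mathfrak g',q')$ be a second pair, with its objects marked by primes. Suppose that $\bar\alpha_i\mapsto\bar\alpha_i'$ defines an isomorphism of root systems $\vartheta:\bar R\to\bar R'$, and that $\ell_i\mid\ell'_i$ for all $i$. Put $\theta(\lambda)=\vartheta(\lambda+\rho)-\rho'$. For every orbit $\Omega$ and finite lower set $\pi\subset\Omega^+$, there is an equivalence $\sC(\pi)\simeq\sC'(\theta\pi)$ which sends $V_\lambda$ to $V'_{\theta\lambda}$.
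\end{theorem}

\begin{proof}
Since $\vartheta(\omega_i)=(\ell_i'/\ell_i)\omega_i'$, the map $\theta$ carries $\Omega$ onto an orbit $\Omega'\subset X'$. It respects the group actions, the orders, dominance and the forms $a_s$. Choose $\gamma\in\Omega$ above $\pi$, and put $\gamma'=\theta\gamma$. By Proposition \ref{BMP} and Lemma \ref{ff}, the full subcategories formed by the modules $\sP(\mu)$ and $\Delta(\mu)$ on the two sides are equivalent. The $\sP(\mu)$ are finitely generated projective generators. We thus obtain an $\sR$-linear equivalence $\Theta:\mathcal O_\Omega\to\mathcal O'_{\Omega'}$ with $\Theta\Delta(\lambda)\cong\Delta'(\theta\lambda)$.

Let $\lambda\in\pi$. The functor $\Theta$ commutes with $\otimes_\sR\sK$, so it matches the simple quotients $V_{\lambda,\sK}$ and $V'_{\theta\lambda,\sK}$ of the Verma modules over $\sK$. It also matches the natural maps $\iota:\Delta(\lambda)\to V_{\lambda,\sK}$. The dual Weyl lattice $V^\vee_{\lambda,\sT}$ consists of the $m\in V_{\lambda,\sK}$ such that the $\lambda$-component of $U^+m$ lies in $\sT\iota(1)$. It is therefore the largest $H$-submodule $M\subset V_{\lambda,\sK}$ with $\Hom(\Delta(\lambda),M)=\sT\iota$. This description is preserved by $\Theta$.

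By Lemma \ref{ext}, $\Theta$ now restricts to an equivalence between the exact categories of $U_\sT$-modules and $U'_\sT$-modules filtered by dual Weyl lattices indexed by $\pi$ and $\theta\pi$. Contravariant duality gives the same for Weyl filtrations. The projective objects of the latter exact categories are the finitely generated projective modules over $\bS_\sT(\pi)$ and $\bS'_\sT(\theta\pi)$. So these algebras are Morita equivalent, compatibly with the Weyl lattices. Reducing modulo $\hbar$ finishes the proof.
\end{proof}

\section{The Loewy series and two filtrations of $O_q$}

We use Soergel's normalization [So] of the Kazhdan--Lusztig polynomials of $\W_\ell$, namely $h_{y,w}=t^{l(w)-l(y)}P_{y,w}(t^{-2})$. Let $A_0$ be the lowest dominant alcove. For dominant alcoves $A=y\cdot A_0$ and $B=w\cdot A_0$ put $m_{A,B}=h_{w_0y,w_0w}$. Define the inverse polynomials by
\begin{equation}\label{inverse}
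\sum_Bm_{A,B}(-t)\,m^{C,B}(t)=\delta_{A,C}.
\end{equation}
By [So, Theorem 5.1], for each $B$ there is a dominant alcove $\hat B$ such that $m^{C,B}(t)=t^Nn_{C,\hat B}(t^{-1})$ for all $C$. Here the $n_{C,\hat B}\in\Z[t]$ are the antispherical polynomials, and $n_{\hat B,\hat B}=1$. In particular
\begin{equation}\label{top}
\max_C\deg m^{C,B}=N.
\end{equation}

Fix an orbit $\Omega$, and let $d$ be the value of $d(\lambda)$ on it. For $\lambda\in\Omega^+$ let $\Sigma(\lambda)$ be the set of alcoves whose closure contains $\lambda$; they are all dominant. Let $A(\lambda)$ be the lowest one, which contains $\lambda-\delta\rho$ for small $\delta>0$. For $A\in\Sigma(\lambda)$ let $e(A)$ be the number of hyperplanes separating $A$ from $A(\lambda)$. Its largest value is $N-d$. Set
$$c_{\nu\lambda}=m^{A(\nu),A(\lambda)},\qquad p_{\lambda,B}=\sum_{A\in\Sigma(\lambda)}(-t)^{e(A)}m_{A,B}.$$

Suppose for a moment that $\ell$ is a sufficiently large multiple of the lacing number $r^\vee$, and that $q$ is the primitive $2\ell$-th root of unity attached to the integral level $-\ell/r^\vee-h^\vee$. Then $\sC$ is equivalent, as a highest weight category, to a parabolic category $\mathcal O$ of the affine Lie algebra ([KL], [L2]; see [T, Theorem 7.1]). This has two known consequences.
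\begin{enumerate}
\item[(K1)] Each $\bS(\pi)$ has a Koszul grading for which the Weyl modules have linear projective resolutions ([SVV, Theorem 3.12], [PS, Section 6]).
\item[(K2)] $\sum_n\dim\Ext^n(V_\lambda,L_\mu)\,t^n=p_{\lambda,A(\mu)}$ for $\lambda,\mu\in\Omega^+$ ([Ko]; see [Gr] for the affine side).
\end{enumerate}

\begin{prop}\label{degree}
For every $\mathfrak g$ and every root of unity $q$, statements {\rm(K1)} and {\rm(K2)} hold. Moreover, for $\lambda,\nu\in\Omega^+$,
$$\sum_k[\rad^kV_\nu/\rad^{k+1}V_\nu:L_\lambda]\,t^k=c_{\nu\lambda},$$
and $\max_{\nu\in\Omega^+}\deg c_{\nu\lambda}=d$ for each $\lambda\in\Omega^+$.
\end{prop}

\begin{proof}
Let $\mathfrak g'$ have root system dual to $\bar R$. Let $\ell'$ be a large multiple of $6\ell$, and take $q'$ as above. Then $\bar R'\cong\bar R$ and $\ell_i\mid\ell_i'$, so Theorem \ref{change} transfers (K1) and (K2) from $(\mathfrak g',q')$ to $(\mathfrak g,q)$.

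Denote the left side of the displayed formula by $\tilde c_{\nu\lambda}$. The grading filtration of $V_\nu$ is its radical filtration, since the algebra is generated in degrees $0$ and $1$. By contravariant duality, the standard right modules have the same graded multiplicities. Graded reciprocity therefore says that $V_\nu$ occurs with graded multiplicity $\tilde c_{\nu\mu}$ in the projective cover of $L_\mu$. The Euler characteristic of a linear resolution of $V_\lambda$ gives
\begin{equation}\label{euler}
\sum_{\mu\in\Omega^+}p_{\lambda,A(\mu)}(-t)\,\tilde c_{\nu\mu}(t)=\delta_{\lambda\nu}.
\end{equation}

Suppose that the dominant alcove $B=w\cdot A_0$ is not of the form $A(\mu)$. Then the point of $\Omega$ in its closure lies on a lower wall of $B$, of type $s$ say, and $w_0ws<w_0w$. The set $\Sigma(\lambda)$ splits into pairs $A<As$, and $m_{A,B}=t\,m_{As,B}$ for each pair. Hence $p_{\lambda,B}=0$. It now follows from \eqref{inverse} that
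$$\sum_{\mu\in\Omega^+}p_{\lambda,A(\mu)}(-t)\,m^{C,A(\mu)}(t)=\begin{cases}t^{e(C)}&\text{if }C\in\Sigma(\lambda),\\0&\text{otherwise.}\end{cases}$$
The matrix $(p_{\lambda,A(\mu)})$ is unitriangular. Comparing with \eqref{euler}, we find that $m^{C,A(\mu)}=t^{e(C)}\tilde c_{\nu\mu}$ if $C\in\Sigma(\nu)$ with $\nu\in\Omega^+$, and that $m^{C,A(\mu)}=0$ for all other $C$. Taking $C=A(\nu)$ gives $\tilde c_{\nu\mu}=c_{\nu\mu}$. Taking degrees and using \eqref{top} gives $N=(N-d)+\max_\nu\deg c_{\nu\mu}$.
\end{proof}

Enumerate $\Omega^+$ as $\nu_1,\nu_2,\dots$, compatibly with the order. Write $\Lambda=\Lambda_\Omega$ and $\bS_i=\bS(\{\nu_1,\dots,\nu_i\})$. Call an algebra grading $\bS_i=\bigoplus_{k\ge0}\bS_i^k$ \emph{tight} if $\rad^k\bS_i=\bigoplus_{j\ge k}\bS_i^j$ for all $k$.

\begin{lemma}\label{grading}
The algebras $\bS_i$ have tight gradings compatible with the surjections $\bS_i\to\bS_{i-1}$. The dual coalgebra grading $\Lambda=\bigoplus_{k\ge0}\Lambda^k$ satisfies $\soc^k\Lambda=\bigoplus_{j<k}\Lambda^j$, and this bimodule socle series is the coradical filtration.
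\end{lemma}

\begin{proof}
Tight gradings of $\bS_i$ exist by (K1). They form a torsor under the algebraic group $G_i$ of automorphisms that act trivially on $\bigoplus_k\rad^k\bS_i/\rad^{k+1}\bS_i$. The kernel of $\bS_i\to\bS_{i-1}$ is generated by any primitive idempotent belonging to $L_{\nu_i}$. So it is $G_i$-stable, and homogeneous for every tight grading. The torsors therefore form an inverse system. Their images at a fixed stage are orbits of a descending chain of closed subgroups, so these images stabilize, and the inverse limit is nonempty.

The $k$-th radical of $\bS_i$ as a bimodule is $\sum_{a+b=k}(\rad\bS_i)^a\,\bS_i\,(\rad\bS_i)^b=(\rad\bS_i)^k$. Dualizing gives the remaining assertions.
\end{proof}

\begin{theorem}\label{main}
Let $\mathfrak g$ be any simple complex Lie algebra, $q\in\C$ any root of unity, and $\Omega\subset X$ any $\W_\ell$-orbit. With $d$ and $\nu_i$ as above, define subbimodules of $\Lambda=\Lambda_\Omega$ by
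$$P^i=\sum_{j\le i}\M(T_{\nu_j}),\qquad Q^i=\sum_{j>i}\M(I_{\nu_j})\qquad(i\ge0).$$
\begin{enumerate}
\item The $U_q\times U_q$-module $\Lambda$ is rigid of Loewy length $2d+1$. So are all $Q^i$ and all $\M(I_\lambda)$ with $\lambda\in\Omega^+$. The layers of $\Lambda$ are given by
$$\sum_k\big[\soc^{k+1}\Lambda/\soc^k\Lambda:L_\lambda\otimes L_\mu^*\big]\,t^k=\sum_{\nu\in\Omega^+}c_{\nu\lambda}\,c_{\nu\mu}.$$
\item We have $\bigcup P^i=\Lambda$ and $P^i/P^{i-1}\cong V_{-w_0\nu_i}^*\otimes V_{\nu_i}^*$. For every $k$, the image of $P^i\cap\soc^k\Lambda$ in $P^i/P^{i-1}$ equals $\soc^k(P^i/P^{i-1})$.
\item We have $Q^0=\Lambda$, $\bigcap Q^i=0$ and $Q^{i-1}/Q^i\cong V_{\nu_i}\otimes V_{-w_0\nu_i}$. For every $k$, the image of $Q^{i-1}\cap\rad^k\Lambda$ in $Q^{i-1}/Q^i$ equals $\rad^k(Q^{i-1}/Q^i)$.
\item If $d>0$, then $\Lambda$ is indecomposable. If $d=0$, it is the direct sum of the simple bimodules $V_\lambda\otimes V_\lambda^*$, $\lambda\in\Omega^+$.
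\end{enumerate}
\end{theorem}

\begin{proof}
We use the gradings of Lemma \ref{grading}, and begin with (2). The full tilting module of a quasi-hereditary algebra is faithful, so $P^i=\bS_i^*$ and $\bigcup P^i=\Lambda$. Let $e\in\bS_i^0$ be a primitive idempotent for $L_{\nu_i}$. The kernel of $\bS_i\to\bS_{i-1}$ is the graded bimodule
\begin{equation}\label{heredity}
J_i\cong\bS_ie\otimes e\bS_i\cong V_{\nu_i}\otimes(V^\vee_{\nu_i})^*.
\end{equation}
Hence $P^i/P^{i-1}=J_i^*\cong V_{\nu_i}^\vee\otimes V_{\nu_i}^*$. Since $J_i$ is generated in degree zero, $J_i\cap\rad^k\bS_i=\rad^kJ_i$. The image of $P^i\cap\soc^k\Lambda=(\rad^k\bS_i)^\perp$ in $J_i^*$ is therefore $(\rad^kJ_i)^\perp=\soc^kJ_i^*$. This proves (2).

\smallskip
(1) The formula for the layers follows from \eqref{heredity} and Proposition \ref{degree}. By Lemma \ref{inj}, $I_\lambda$ is an indecomposable projective $\bS_n$-module for large $n$. Grade it so that it is generated in degree zero. The graded multiplicity of $L_\mu$ in $I_\lambda$ is $\sum_\nu c_{\nu\lambda}c_{\nu\mu}$. By Proposition \ref{degree} this has degree at most $2d$, with equality for $\mu=\lambda$. So the top degree of $I_\lambda$ is $2d$. The socle of $I_\lambda$ is simple and contains the top component, so it equals that component.

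It follows that the bimodule $I_\lambda\otimes I_\lambda^*$ is generated by its lowest component, which has degree $-2d$. The matrix coefficient map is homogeneous, so $\M(I_\lambda)$ is graded and is generated by its intersection with $\Lambda^{2d}$. The same is then true of any nonzero sum $Q$ of bimodules $\M(I_\lambda)$. The algebras $\bS_n\otimes\bS_n^{\rm op}$ are tightly graded, and hence
\begin{equation}\label{rigid}
\rad^kQ=Q\cap\bigoplus_{j\le2d-k}\Lambda^j=\soc^{2d+1-k}Q,\qquad Q\cap\Lambda^{2d}\ne0.
\end{equation}
Every module in $\sC_\Omega$ embeds in a sum of modules $I_\lambda$, so $\Lambda=Q^0$ is such a sum. This proves (1).

\smallskip
(3) Put $\nu=\nu_i$ and consider the first action. By Lemma \ref{inj}, $Q^i$ is the sum of the images in $\Lambda\cong\bigoplus I_\lambda^{\oplus\dim L_\lambda}$ of the projective modules $I_{\nu_j}$ with $j>i$. So $Q^i$ respects this direct sum. On each summand $I_\lambda$, the $Q^i$ cut out the canonical Weyl filtration, whose $i$-th factor is a sum of $[V_\nu:L_\lambda]$ copies of $V_\nu$. As $I_\lambda$ is finite dimensional, $\bigcap Q^i=0$. Summing over $\lambda$ shows that $Q^{i-1}/Q^i$ is a sum of $\dim V_\nu$ copies of $V_\nu$. For the second action, the same argument shows that it is a sum of $\dim V_\nu$ copies of $V_{-w_0\nu}$.

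Since $\End V_\nu=\C$, the first description gives a bimodule isomorphism $Q^{i-1}/Q^i\cong V_\nu\otimes Y$ for some module $Y$. The second description and the Krull--Schmidt theorem give $Y\cong V_{-w_0\nu}$. Finally, \eqref{rigid} shows that $Q^{i-1}\cap\rad^k\Lambda=\rad^kQ^{i-1}$, and the image of this submodule is $\rad^k(Q^{i-1}/Q^i)$.

\smallskip
(4) The case $d=0$ follows from (1) and (2). Let $d>0$. A decomposition of the bimodule $\Lambda$ is a decomposition into subcoalgebras, so we must show that $\sC_\Omega$ is a single block. We work in $\Xi=\Omega+\rho$. Let $\Xi^\circ$ be the set of its points with trivial stabilizer in $\W$. To $\xi\in\Xi^\circ$ assign the block of the Weyl module $V_\lambda$ with $\lambda+\rho\in\W\xi$. Call a root $\beta$ \emph{nonintegral} for $\xi$ if $\langle\xi,\bar\beta^\vee\rangle\notin\Z$. This depends only on $\xi$ modulo $\Z\bar R$.

Let $\chi$ denote the Weyl character. Jantzen's sum formula, valid for all $q$ [AKu], shows that for $\xi\in\Xi^\circ$ the expression
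$$\sum_{\alpha\in R^+}\ \sum_{\eta\in\xi+\Z\bar\alpha,\ |\eta|<|\xi|}\chi(\eta-\rho)$$
is, up to sign, the character of a module in the block of $\xi$. Let $\beta$ be nonintegral for $\eta\in\Xi^\circ$, and take $\xi=\eta+n\bar\beta$ with $n$ large. Then $\xi\in\Xi^\circ$. For $\alpha\neq\pm\beta$, the line $\xi+\mathbb R\alpha$ misses the sphere of radius $|\eta|$. The line $\xi+\mathbb R\beta$ meets it in $\eta$ and $s_\beta\eta$, and $s_\beta\eta\notin\xi+\Z\bar\beta$. So $\chi(\eta-\rho)$ does not cancel, and $\eta$ lies in the block of $\xi$. Consequently all points of $(\eta+\Z\bar\beta)\cap\Xi^\circ$ lie in one block.

Fix $\xi\in\Xi^\circ$. Let $\beta_1,\dots,\beta_d$ be its nonintegral positive roots, and let $Y=\sum\Z\bar\beta_j$. Suppose that $\xi'=\xi+\sum b_j\bar\beta_j\in\Xi^\circ$ with $b_j\in\Z$. For $(k_j)\in\Z^d$ outside finitely many affine hyperplanes, all the points
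$$\xi+\sum_{j\le a}k_j\bar\beta_j,\qquad\xi'+\sum_{j\le a}(k_j-b_j)\bar\beta_j\qquad(0\le a\le d)$$
lie in $\Xi^\circ$. These two paths have the same endpoint. Hence all points of $\W(\xi+Y)\cap\Xi^\circ$ lie in one block.

It remains to see that $\W(\xi+Y)=\Xi$. If this set contains $\eta$, it contains the image of $\eta$ under every affine reflection whose root is nonintegral for $\eta$. Each closed alcove, shifted by $\rho$, contains exactly one point of $\Xi$. By following galleries, it suffices to check the following: if a wall of a closed alcove containing $\eta$ does not contain $\eta$, then its root is nonintegral for $\eta$. The alcove is given by inequalities $f_0,\dots,f_r\ge0$. Here each $f_j$ is a coroot of $\bar R$ plus an integer, these coroots generate the coroot lattice, and $\sum n_jf_j=1$ for some positive integers $n_j$. If one $f_j(\eta)$ were a positive integer, all the others would vanish. Every root would then be integral for $\eta$, contrary to $d>0$.
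\end{proof}

We now relate the Loewy length to the failure of the Peter--Weyl decomposition. Over $\sK$ we have $O_\sK=\bigoplus_\lambda\M(V_{\lambda,\sK})$, with projectors $\Pi_\lambda$. Let $n(\lambda)$ be the least integer $n$ with $\hbar^n\Pi_\lambda(O_\sT)\subset O_\sT$.

\begin{prop}\label{pole}
For every $\lambda\in X^+$ we have $n(\lambda)=d(\lambda)\le d(0)$. Thus the summand of $O_q$ containing $\M(L_\lambda)$ has Loewy length $2n(\lambda)+1$, and the coradical filtration of $O_q$ has exactly
$$2\,\#\{\beta\in R^+:\ell\nmid(\rho,\beta)\}+1$$
nonzero layers.
\end{prop}

\begin{proof}
The projector $\Pi_\lambda$ is dual to a central idempotent of $\bS_\sK(\pi)$. This idempotent acts nontrivially only on those indecomposable projective $\bS_\sT(\pi)$-modules whose head is a composition factor of $V_\lambda$. By Lemma \ref{inj} these finitely many lattices are independent of $\pi$ for large $\pi$. So $n(\lambda)$ is finite. It is zero for the Steinberg weight, since $\mathrm{St}$ is simple and projective. As $\Pi_\lambda$ commutes with $U$, the number $n(\lambda)$ is characterized by $\varepsilon\Pi_\lambda(O_\sT)=\hbar^{-n(\lambda)}\sT$.

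Let $h=\varepsilon\Pi_0$ be the Haar functional. Then $\hbar^{n(0)}h$ reduces to a nonzero invariant functional $h_0$ on $O_q$. The set $\{g:h_0(O_qg)=0\}$ is a proper left ideal which is stable under the first action. With $g$ it contains $\sum S^{-1}(g_{(2)})g_{(1)}=\varepsilon(g)1$. So $\varepsilon$ vanishes on it, and by stability it is zero.

Let $\tau_\lambda\in O_\sT$ be the function $u\mapsto\operatorname{tr}(K_{2\rho}S(u),V_{\lambda,\sT})$, which is nonzero modulo $\hbar$. The previous paragraph gives $h(O_\sT\tau_\lambda)=\hbar^{-n(0)}\sT$. Schur orthogonality over $\sK$ reads
$$\varepsilon\Pi_\lambda(f)=\dim_v(\lambda)\,h(f\tau_\lambda),\qquad\dim_v(\lambda)=\prod_{\beta\in R^+}\frac{v^{(\lambda+\rho,\beta)}-v^{-(\lambda+\rho,\beta)}}{v^{(\rho,\beta)}-v^{-(\rho,\beta)}}.$$
The Laurent polynomial $\dim_v(\lambda)$ has order $d(0)-d(\lambda)$ at $v=q$. Hence $d(\lambda)\le d(0)$, and $n(\lambda)-d(\lambda)=n(0)-d(0)$ for all $\lambda$. Evaluating at the Steinberg weight shows that this constant is zero. The remaining assertions follow from Theorem \ref{main}(1) and Lemma \ref{grading}.
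\end{proof}

\begin{remark}
Theorem \ref{main} also holds over $\Q(q)$, the ground field of [Z]. The simple modules are absolutely simple, so socles and radicals commute with extension of scalars, and isomorphisms between finite dimensional modules descend. The hypothesis of characteristic zero cannot be dropped. For $q=1$ in characteristic $p$, the algebra $k[G]$ has no nonzero invariant functional [Su]. Since $k[G]\otimes M^*$ is a sum of copies of $k[G]$, it has no nonzero finite dimensional quotient $M$. So parts (1) and (3) fail there.
\end{remark}

\section{The case of $\mathfrak{sl}_n$}

Let $\mathfrak g=\mathfrak{sl}_n$, with $\ell$ arbitrary. Write a dominant weight as $\lambda_1\ge\dots\ge\lambda_n$. For $j\in\Z/\ell\Z$ let $n_j$ be the number of indices $i$ with $\lambda_i-i\equiv j$. Then $d(\lambda)=\binom n2-\sum_j\binom{n_j}2$, and Theorem \ref{main} and Proposition \ref{pole} take the following form.

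\begin{prop}
The summand of $O_q$ containing $\M(L_\lambda)$ is rigid of Loewy length $n^2+1-\sum_jn_j^2$. It is indecomposable unless all the numbers $\lambda_i-i$ are congruent modulo $\ell$. If $n=a\ell+b$ with $0\le b<\ell$, then $O_q$ has Loewy length
$$n^2+1-b(a+1)^2-(\ell-b)a^2.$$
\end{prop}

In the range $\ell\ge n$ considered in [Z], the last number is $n^2-n+1$. For $n=3$ and $\ell\ge3$ the summands have Loewy lengths $7$, $5$ and $1$. For $n=3$ and $\ell=2$ there are no regular weights, and only $5$ and $1$ occur.

For $n=2$ and $d=1$, the only nonzero polynomials $c_{\nu\lambda}$ are $c_{\nu_i\nu_i}=1$ and $c_{\nu_{i+1}\nu_i}=t$. The top and bottom layers of $\Lambda$ are therefore both $\bigoplus_iL_{\nu_i}\otimes L_{\nu_i}$, and the middle layer is $\bigoplus_i(L_{\nu_i}\otimes L_{\nu_{i+1}}\oplus L_{\nu_{i+1}}\otimes L_{\nu_i})$. Since $I_{\nu_i}=T_{\nu_{i+1}}$, the filtration $Q^i$ is the one found by Zhu, and we recover [Z, Theorem 4.6].

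\end{document}
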